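# Self-dual polar factorization holds generically below C^{1,1} and fails on an open set in C^{1,1}

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghoussoub and Moameni stated that every bounded non-degenerate vector field has the form $u(x)=\nabla_1H(Sx,x)$, with $H$ antisymmetric and convex-concave and $S$ a measure preserving involution. We show that this is false, and we determine the exact Hölder threshold below which it holds generically. On every bounded open set, in every dimension, the factorization exists with a unique involution for a generic field in $L^p$ ($1\le p\le\infty$) and in $C^s$ ($0\le s<2$). In $C^{1,1}$ it fails on an open set, which contains non-degenerate polynomial fields. With a symmetric plan in place of the involution, a factorization exists for every integrable field.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$ be nonempty, bounded and open. Let $D$ be its convex hull and $R=\sup_\Omega|x|$. All maps are Borel.

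An *involution* is a Lebesgue measure preserving map $S:\Omega\to\Omega$ with $S^2=I$ a.e. A *Hamiltonian* is an antisymmetric function $H:D\times D\to\mathbb R$ that is convex in its first variable, and hence concave in its second. We call $u:\Omega\to\mathbb R^N$ *factorable* if there are an involution and a Hamiltonian such that
$$u(x)\in\partial_1H(Sx,x)\quad\text{for a.e. }x\in\Omega. \tag{1}$$

### Previous results

Brenier [Br] factored every non-degenerate field as $\nabla\varphi\circ S$, with $\varphi$ convex and $S$ measure preserving. Non-degenerate means that preimages of null sets are null. Krauss [Kr] obtained (1) with $S=I$ for monotone fields.

The main theorem of Ghoussoub and Moameni [GM1] states that, if $|\partial\Omega|=0$, every non-degenerate $u\in L^\infty$ satisfies
$$u(x)=\nabla_1H(Sx,x)\quad\text{for a.e. }x\in\Omega, \tag{2}$$
with $H$ globally Lipschitz. It also gives uniqueness of $S$ under a twist condition.

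The strongest later statement I know is in [GM2]; see also [GMa]. It asserts (1) for all bounded fields, a gradient formula for those in $W^{1,1}_{\rm loc}$, and analogues with $S^m=I$.

These existence statements are false, so they cannot be improved by weakening their hypotheses. Section 2 gives an elementary counterexample. I am not aware of an earlier correction. The theorems below replace those statements, and their proofs use no result of [GM1] or [GM2].

### New results

A *plan* is a measure on $\Omega\times\Omega$ that is invariant under $(x,y)\mapsto(y,x)$ and has Lebesgue marginals. It is *optimal* if it attains
$$V(u)=\sup_\pi\int u(x)\cdot y\,d\pi .$$
An involution $S$ induces the plan $\pi_S=(I,S)_\#dx$. Conversely, a plan concentrated on a graph is induced by an involution.

We call $u$ *Lusin-$C^1$* if almost all of $\Omega$ is covered by countably many measurable sets $E_j$ on which $u$ agrees with maps $u_j\in C^1(\mathbb R^N;\mathbb R^N)$. Every a.e. approximately differentiable field has this property [Fe, 3.1.8, 3.1.16]. Examples are simple functions and fields in $BV_{\rm loc}$.

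**Theorem A (all integrable fields).** *Let $u\in L^1(\Omega;\mathbb R^N)$. Optimal plans exist, and there is a Hamiltonian $H$ with the following properties.*

1. *A plan $\pi$ is optimal if and only if $u(x)\in\partial_1H(y,x)$ for $\pi$-a.e. $(x,y)$. An involution $S$ satisfies (1) for some Hamiltonian if and only if $\pi_S$ is optimal.*
2. *If $u$ is bounded, then $H$ is defined, antisymmetric and convex-concave on $\mathbb R^N\times\mathbb R^N$, and is $\|u\|_\infty$-Lipschitz in each variable.*
3. *If $u$ is Lusin-$C^1$, then $u(x)=\nabla_1H(y,x)$ almost everywhere for every optimal plan.*
4. *If $u$ is differentiable a.e. and $y\mapsto Du(x)^Ty+u(y)$ is injective for a.e. $x$, then the optimal plan is unique and is induced by an involution.*

We call $u$ *uniquely factorable* if its optimal plan is unique and equals $\pi_S$, where $S$ satisfies the gradient identity (2) with a Hamiltonian as in Theorem A. No other involution can then occur in (1). For bounded $u$, this contains both the existence and the uniqueness conclusions of [GM1].

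The spaces $C^{k,\alpha}(\bar\Omega)$ consist of restrictions of maps on $\mathbb R^N$ with finite $C^{k,\alpha}$ norm, and carry the quotient norm. For $s=k+\alpha$ with $0\le\alpha<1$ we write $C^s$. Put $\Delta_h^2u(x)=u(x+h)+u(x-h)-2u(x)$. Define the Weierstrass field $w_s=(w_s^1,\dots,w_s^N)$ by
$$w_s^i(x)=\sum_{j\ge0}2^{-js}\cos(2\pi2^jx_i).$$

**Theorem B (existence and uniqueness below $C^{1,1}$).**

1. *Let $0<s<2$. Let $u$ be bounded and continuous on $\mathbb R^N$, with $\|\Delta^2_hu\|_\infty=O(|h|^s)$ as $h\to0$. Then $u+tw_s$ is uniquely factorable on $\Omega$ for all but countably many $t\in\mathbb R$. If $\|\Delta^2_hu\|_\infty=o(|h|^s)$, this holds for every $t\ne0$.*
2. *The uniquely factorable fields contain a dense $G_\delta$ subset of each of the spaces*
$$L^p(\Omega),\ W^{1,p}(\Omega)\ \ (1\le p\le\infty),\qquad BV(\Omega),\qquad C^{0,1}(\bar\Omega),\qquad C^s(\bar\Omega)\ \ (0\le s<2).$$

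**Theorem C (the threshold is sharp).** *Let $B$ be an open ball whose concentric triple lies in $\Omega$. Let $u_0\in C_c^\infty(B;\mathbb R^N)$ satisfy $\det Du_0\not\equiv0$. Then $u_0$ has a neighbourhood in $C^{1,1}(\bar\Omega)$ containing no factorable field. Consequently:*

1. *Factorable fields are not dense in $C^{1,1}(\bar\Omega)$, nor in $C^s(\bar\Omega)$ for any $s\ge2$.*
2. *On every $\Omega$ there is a non-degenerate polynomial field that is not factorable.*
3. *For even $N$, there is a smooth diffeomorphism of $\mathbb R^N$ whose restriction to $\Omega$ is not factorable.*

Theorems B and C are the main results. Section 6 treats $S^m=I$. For bounded fields, Theorem A(1) is essentially what the duality arguments of [GM1, GM2] yield. Theorem A adds unbounded fields, the best Lipschitz constant, and the gradient formula for Lusin-$C^1$ fields. Part (4) is the standard twist argument.

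Several ideas come from earlier work. Mass splitting for measures on hypersurfaces was studied by Gangbo and McCann [GMc]. Douglas [Do] replaced the map in Brenier's factorization by a plan. The proximal average in Section 3 is used as in [Gh, BW]. The class $\mathcal R^*$ in Section 4 corresponds to Gigli's regular measures [Gi]. Beiglböck, Pammer and Schrott [BPS] showed that regular measures form a $G_\delta$ set and include Brownian occupation measures.

## 2. Duality and an elementary counterexample

Set
$$[(x,p),(y,q)]=p\cdot y+q\cdot x,\qquad z(x)=(x,u(x)),\qquad c(x,y)=[z(x),z(y)].$$
For every plan, $\int c\,d\pi=2\int u(x)\cdot y\,d\pi$.

A *potential* is an integrable function $\ell:\Omega\to\mathbb R\cup\{+\infty\}$ such that $\int\ell=V(u)$ and
$$\ell(x)+\ell(y)\ge c(x,y)\quad\text{for all }x,y\in\Omega. \tag{3}$$
Its *contact set* $\Gamma$ is the set of pairs where equality holds.

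**Lemma 1.** *Let $u\in L^1$.*

*(a) Optimal plans and potentials exist. Given a potential, a plan is optimal if and only if it is concentrated on $\Gamma$.*

*(b) If $\pi$ is a plan and $u(x)\in\partial_1H(y,x)$ holds $\pi$-a.e. for some Hamiltonian $H$, then $\pi$ is optimal.*

*Proof.* (a) On $\Omega\times\mathbb R^N$ the bracket is continuous and satisfies $|[(x,p),(y,q)]|\le R|p|+R|q|$. Apply Kantorovich duality with attainment [Vi, Theorem 5.10], with both marginals equal to $z_\#dx$. It gives a maximizing coupling and a minimizing pair $f,g$ with $f(z)+g(z')\ge[z,z']$, and the two values agree. Project the coupling to $\Omega\times\Omega$, symmetrize it, and put $\ell=\frac12(f+g)\circ z$. The last assertion follows by integrating (3).

(b) Put $k(x)=\sup_{y\in D}\{u(x)\cdot y-H(y,x)\}$. Antisymmetry gives $k(x)+k(y)\ge c(x,y)$. Equality holds $\pi$-a.e., by the hypothesis and the symmetry of $\pi$. Together with $k(x)\ge u(x)\cdot x$, this shows that $k$ is integrable. Every plan $\pi'$ therefore satisfies $\int c\,d\pi'\le2\int k=\int c\,d\pi$. ∎

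**Example.** Let $\Omega=(-1,1)$ and $\tau(y)=|2y-1|$. Define
$$u(x)=\begin{cases}1+x,&x<0,\\-1-x-\tau(x),&x\ge0,\end{cases}
\qquad
\ell(x)=\begin{cases}-x+\frac12x^2,&x<0,\\x+\frac12\tau(x)^2,&x\ge0.\end{cases}$$
The field $u$ is piecewise affine with slopes $1,1,-3$, so it is bounded and non-degenerate.

If $x,y$ are both negative or both nonnegative, then $c(x,y)\le0<\ell(x)+\ell(y)$. If $x<0\le y$, then
$$\ell(x)+\ell(y)-c(x,y)=\tfrac12(x+\tau(y))^2 .$$
The map $-\tau$ sends Lebesgue measure on $(0,1)$ to Lebesgue measure on $(-1,0)$. Hence $(-\tau,I)_\#dy|_{(0,1)}$ plus its transpose is a plan on which equality holds in (3). So $\ell$ is a potential.

By Lemma 1, an involution satisfying (1) must equal $-\tau$ a.e. on $(0,1)$. Then $Sy=S(1-y)$, and applying $S$ gives $y=1-y$ for a.e. $y\in(0,1)$. This is absurd. **Thus Theorem 1.1(1) of [GM1] is false.**

The gap in [GM1] is at the end of the proof of its Theorem 2.1. Dini's theorem is applied there for a regularization parameter $\lambda\in[0,1]$, but the required pointwise convergence is proved only for $\lambda>0$. At $\lambda=0$ it needs the Lagrangian to be differentiable in its second variable at $(x,u(x))$. Non-degeneracy does not ensure this.

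## 3. Proof of Theorem A

Let $M=\|u\|_\infty\in[0,\infty]$, and choose a representative with $|u|\le M$ everywhere. Fix a potential $\ell$ and put $E=\{\ell<\infty\}$. Since $E$ is dense in $\Omega$, its convex hull is $D$.

**Construction.** For $z\in\mathbb R^{2N}$ define
$$L(z)=\sup_{y\in E}\{[z,z(y)]-\ell(y)\},\qquad L^\#(z)=\sup_{z'\in\mathbb R^{2N}}\{[z,z']-L(z')\}.$$
Both functions are convex, and both are at most $\ell(x)$ at $z(x)$. Since $L(x,p)\le L(x,p')+R|p-p'|$, the function $L$ is finite on $D\times\mathbb R^N$. Moreover,
$$L(z(x))=\ell(x)\quad\text{and}\quad(u(y),y)\in\partial L(z(x))\qquad\text{for }(x,y)\in\Gamma. \tag{4}$$

Put
$$g(z,w)=\tfrac12L(z+w)+\tfrac12L^\#(z-w)+\tfrac12|w|^2,\qquad G(z)=\inf_wg(z,w).$$
Pairing each $L$ term with the opposite $L^\#$ term gives
$$g(z,w)+g(z',w')\ge[z,z']-[w,w']+\tfrac12|w|^2+\tfrac12|w'|^2\ge[z,z'].$$
Thus $G$ never equals $-\infty$, is convex, and satisfies $G(z)+G(z')\ge[z,z']$. For $x\in E$ we also have
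$$G(z(x)+w)\le\tfrac12L(z(x)+2w)+\tfrac12\ell(x)+\tfrac12|w|^2. \tag{5}$$

Now define
$$A(y,x)=\sup\{p\cdot y-G(a,p)-M|x-a|:\ a\in\mathbb R^N,\ |p|\le M\}.$$
If $M<\infty$, we allow all $x,y\in\mathbb R^N$. If $M=\infty$, we take $x,y\in D$ and read the formula as $\sup_p\{p\cdot y-G(x,p)\}$. In both cases $A>-\infty$, because the domain of $G$ is convex and contains $z(E)$.

The function $A$ is convex in $y$. It is concave in $x$, being a partial supremum of a jointly concave function. The sum of a competitor $(a,p)$ for $A(y,x)$ and a competitor $(b,q)$ for $A(x,y)$ is at most
$$p\cdot(y-b)+q\cdot(x-a)-M|x-a|-M|y-b|\le0 .$$
So $A(y,x)+A(x,y)\le0$, and $A$ is finite. Therefore
$$H(y,x)=\tfrac12\big(A(y,x)-A(x,y)\big)$$
is a Hamiltonian with $H\ge A$. If $M<\infty$, then $A$ and $H$ are $M$-Lipschitz in each variable. This proves part (2).

**Part (1).** From $H\ge A$ and (5) we obtain, for $x\in E$ and $y,x+h\in D$,
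$$H(y,x+h)\ge u(x)\cdot y-\tfrac12L(x+2h,u(x))-\tfrac12\ell(x)-\tfrac12|h|^2. \tag{6}$$
In particular,
$$H(y,x)\ge u(x)\cdot y-\ell(x). \tag{7}$$
If $(x,y)\in\Gamma$, adding (7) to its transpose gives $0\ge0$. Hence equality holds in (7), and so $u(x)\in\partial_1H(y,x)$. With Lemma 1, this proves part (1).

**Parts (3) and (4).** We use the following observation. Let $F$ be finite and convex on $D\times\mathbb R^N$, and let $v$ be $C^1$. Then $f(x)=F(x,v(x))$ is locally Lipschitz, and at each point where it is differentiable,
$$\nabla f(x)=q+Dv(x)^Ty\quad\text{for every }(q,y)\in\partial F(x,v(x)). \tag{8}$$
Indeed, $x'\mapsto f(x')-q\cdot x'-y\cdot v(x')$ has a minimum at $x$.

Suppose $u=u_j$ on $E_j$, and put $f_j(x)=L(x,u_j(x))$. By (4), after removing a null set we have $f_j=\ell$ on $E_j$. Let $x\in E_j$ be a density point of $E_j$ at which $f_j$ is differentiable, and let $(x,y)\in\Gamma$. By (7),
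$$H(x',y)\le f_j(x')-u_j(x')\cdot y\qquad(x'\in E_j),$$
with equality at $x'=x$. Since $x$ is a density point, every subgradient of $H(\cdot,y)$ at $x$ equals $\nabla f_j(x)-Du_j(x)^Ty$. So $H(\cdot,y)$ is differentiable at $x$. The symmetry of plans now gives part (3).

Under the hypothesis of part (4), $Du=Du_j$ a.e. on $E_j$. For a.e. $x\in E_j$, (4) and (8) show that every $y$ with $(x,y)\in\Gamma$ solves $u(y)+Du(x)^Ty=\nabla f_j(x)$. This determines $y$, so all optimal plans lie on one graph. ∎

**Lemma 2.** *If $L$ is differentiable at $z(x)$ for a.e. $x$, then $u$ is uniquely factorable.*

*Proof.* By (4), all optimal plans lie on the graph of $Sx=\nabla_pL(z(x))$. So $\pi_S$ is the unique optimal plan.

For a.e. $x$ and $y=Sx$, the right side of (6) is differentiable at $h=0$, and equality holds there. A concave function touched from below by a differentiable function is differentiable at the contact point. Thus $H(\cdot,Sx)=-H(Sx,\cdot)$ is differentiable at $x$. Replacing $x$ by $Sx$ turns (1) into (2). ∎

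## 4. Proof of Theorem B

Let $\mathcal R$ be the set of $u\in L^1$ with the following property: for every convex $F:D\times\mathbb R^N\to\mathbb R$, the function $F(x,\cdot)$ is differentiable at $u(x)$ for a.e. $x\in\Omega$. Let $\mathcal R^*\subset\mathcal R$ be defined by requiring $F$ itself to be differentiable at $(x,u(x))$ for a.e. $x$.

A finite convex function agrees locally with a globally Lipschitz convex function. So in both definitions it suffices to test
$$\mathcal K=\{F:\mathbb R^{2N}\to\mathbb R\ \text{convex and 1-Lipschitz},\ F(0)=0\}.$$
This set is compact for locally uniform convergence.

**Lemma 3.**

*(a) $\mathcal R$ and $\mathcal R^*$ are $G_\delta$ subsets of $L^1$.*

*(b) Every field in $\mathcal R^*$ or in $\mathcal R\cap C(\bar\Omega)$ is uniquely factorable.*

*(c) $\mathcal R\cap C^1(\bar\Omega)\subset\mathcal R^*$.*

*Proof.* (a) Limits of subgradients are subgradients. Hence $(F,z)\mapsto\operatorname{diam}\partial F(z)\in[0,2]$ is upper semicontinuous on $\mathcal K\times\mathbb R^{2N}$. Put
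$$\Phi(u)=\sup_{F\in\mathcal K}\int_\Omega\operatorname{diam}\partial F(x,u(x))\,dx .$$
Let $u_n\to u$ in $L^1$, and choose $F_n$ within $1/n$ of the supremum for $u_n$. Every subsequence has a further subsequence along which $F_n$ converges and $u_n\to u$ a.e. Fatou's lemma then gives $\limsup\Phi(u_n)\le\Phi(u)$. So $\mathcal R^*=\bigcap_k\{\Phi<1/k\}$ is a $G_\delta$. For $\mathcal R$, use $\partial_pF$ in place of $\partial F$.

(b) For $\mathcal R^*$ this follows from Lemma 2. Let $u\in\mathcal R\cap C(\bar\Omega)$. The potential $\ell$ is bounded below. With $\underline\ell$ its lower semicontinuous envelope on $\bar\Omega$,
$$L(z)=\max_{y\in\bar\Omega}\{[z,z(y)]-\underline\ell(y)\}.$$
Every maximizer belongs to $\partial_pL(z)$. So for a.e. $x$ the maximizer $y$ at $z=z(x)$ is unique. If $y_w$ is a maximizer at $z+w$, compactness gives $y_w\to y$ as $w\to0$. Also,
$$[w,z(y)]\le L(z+w)-L(z)\le[w,z(y_w)].$$
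Since $u$ is continuous, $L$ is differentiable at $z(x)$. Lemma 2 applies.

(c) Let $(q,y)\in\partial F(z(x))$. For a.e. $x$, the component $y$ is unique because $u\in\mathcal R$. Then (8) determines $q$. ∎

The next lemma is the key step. It shows that oscillation at order larger than $|h|^2$ keeps the graph of $u$ off the kinks of $F(x,\cdot)$, for every convex $F$.

**Lemma 4.** *Let $u:\mathbb R^N\to\mathbb R^N$ be bounded. Suppose that $h_k\to0$ in $\mathbb R^N$, that $\delta_k>0$, and that $|h_k|^2/\delta_k\to0$. Assume that $a_k=\Delta^2_{h_k}u/\delta_k$ is bounded in $L^\infty$, and that $a_k\otimes a_k$ converges weak-$*$ to a matrix field $\Sigma$ with $\det\Sigma\ne0$ a.e. in $\Omega$. Then $u\in\mathcal R$.*

*Proof.* For bounded $f$ and $\chi\in C_c^\infty(\mathbb R^N)$,
$$\delta_k^{-1}\int\chi\,\Delta_{h_k}^2f=\delta_k^{-1}\int f\,\Delta_{h_k}^2\chi=O(|h_k|^2/\delta_k)\to0. \tag{9}$$
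Applied to the components of $u$, this shows that $a_k\to0$ weak-$*$.

Fix $F\in\mathcal K$ and put $f(x)=F(x,u(x))$. This function is locally bounded, which is enough for (9). Let $\eta(x)\in\partial_pF(x,u(x))$ be a measurable selection, so that $|\eta|\le1$. By convexity,
$$\tfrac12\big(f(x+h)+f(x-h)\big)\ge F\big(x,u(x)+\tfrac12\Delta_h^2u(x)\big)\ge f(x)+\tfrac12\eta(x)\cdot\Delta_h^2u(x).$$
Hence
$$r_k:=\delta_k^{-1}\Delta_{h_k}^2f-\eta\cdot a_k\ge0 .$$
Take a test function $\chi\ge1_\Omega$. By (9) and the weak-$*$ convergence of $a_k$, we have $\int\chi r_k\to0$. So $r_k\to0$ in $L^1(\Omega)$.

Apply this to the lexicographically largest and smallest elements $\eta,\eta'$ of $\partial_pF(x,u(x))$, which are measurable. Subtracting gives $(\eta-\eta')\cdot a_k\to0$ in $L^1(\Omega)$. By boundedness the same holds in $L^2(\Omega)$. Therefore
$$\int_\Omega(\eta-\eta')\cdot\Sigma\,(\eta-\eta')\,dx=\lim_k\int_\Omega\big((\eta-\eta')\cdot a_k\big)^2dx=0 .$$
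The matrix $\Sigma$ is positive semidefinite and invertible a.e. So $\eta=\eta'$ a.e., and $\partial_pF(x,u(x))$ is a singleton for a.e. $x$. ∎

**Proof of Theorem B(1).** Take $h_k=2^{-k}(1,\dots,1)$ and $\delta_k=2^{-ks}$. Since $s<2$, we have $|h_k|^2/\delta_k\to0$. The components of $b_k=\Delta^2_{h_k}w_s/\delta_k$ are
$$b_k^i(x)=-\sum_{n=1}^k\beta_n\cos(2\pi2^{k-n}x_i),\qquad\beta_n=4\cdot2^{ns}\sin^2(\pi2^{-n}).$$
Again because $s<2$, we have $\sum\beta_n<\infty$.

For fixed $(i,n)$ and $(j,n')$, the Riemann–Lebesgue lemma gives the weak-$*$ limit of the product of the corresponding cosines. It is $\frac12$ if $(i,n)=(j,n')$, and $0$ otherwise. Hence $b_k\otimes b_k\to\kappa I$ weak-$*$, where $\kappa=\frac12\sum\beta_n^2>0$.

The sequence $a_k=\Delta_{h_k}^2u/\delta_k$ is bounded. Pass to a subsequence along which $a_k\otimes a_k$ and $a_k\otimes b_k$ converge weak-$*$. Then, for every $t$,
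$$(a_k+tb_k)\otimes(a_k+tb_k)\to\Sigma_t=\Sigma_0+t\Sigma'+t^2\kappa I\quad\text{weak-}*.$$
For each $x$, $\det\Sigma_t(x)$ is a polynomial in $t$ of degree exactly $2N$. So each $x$ lies in at most $2N$ of the sets $Z_t=\{x\in\Omega:\det\Sigma_t(x)=0\}$. Every finite sum of the numbers $|Z_t|$, over distinct $t$, is thus at most $2N|\Omega|$. It follows that $|Z_t|=0$ for all but countably many $t$.

If $\|\Delta_h^2u\|_\infty=o(|h|^s)$, then $\Sigma_t=t^2\kappa I$, so $|Z_t|=0$ for all $t\ne0$.

Whenever $|Z_t|=0$, Lemma 4 gives $u+tw_s\in\mathcal R$, and Lemma 3(b) applies. ∎

**Proof of Theorem B(2).** All the listed spaces embed continuously in $L^1$. So their intersections with $\mathcal R$ and with $\mathcal R^*$ are $G_\delta$ sets. By Lemma 3(b), it remains to prove density.

For $s\in(0,1)\cup(1,2)$, the Weierstrass field $w_s$ belongs to $C^s$, and every $u\in C^s$ satisfies $\|\Delta_h^2u\|_\infty=O(|h|^s)$. The preceding proof shows that $\mathcal R\cap C^s(\bar\Omega)$ is dense in $C^s(\bar\Omega)$.

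The space $C^{3/2}(\bar\Omega)$ is densely and continuously embedded in $C^1(\bar\Omega)$. By Lemma 3(c), $\mathcal R^*\cap C^1(\bar\Omega)$ is therefore a dense $G_\delta$ in $C^1(\bar\Omega)$.

Now let $u$ be Lusin-$C^1$, with $u=u_j$ on $E_j$. By Baire's theorem there is $v$, arbitrarily small in $C^1(\bar\Omega)$, such that $u_j+v\in\mathcal R^*$ for all $j$. Then $u+v\in\mathcal R^*$, since the defining condition can be checked on each $E_j$ separately.

Each remaining space contains $C^1(\bar\Omega)$ continuously and has a dense subset of Lusin-$C^1$ fields. For $L^p$, including $p=\infty$, use simple functions. For $C(\bar\Omega)$, use polynomials. In $W^{1,p}$, $BV$ and $C^{0,1}$, every field is Lusin-$C^1$. So $\mathcal R^*$ meets each of these spaces in a dense set. ∎

## 5. Proof of Theorem C

We use the following standard facts about a finite convex function $\psi$ on an open convex set.

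* **(F1)** At a.e. point, $\psi$ has a second order expansion and $\nabla\psi$ has a first order expansion, with the same matrix $D^2\psi$. The distributional Hessian is $D^2\psi\,dx$ plus a positive semidefinite singular measure [Vi, Theorems 14.1 and 14.25].
* **(F2)** For every Borel set $W$, $\int_W\det D^2\psi\le|\partial\psi(W)|$ [Mc, §4].
* **(F3)** If convex functions $\psi_n$ converge pointwise to $\psi$, if $x_n\to x$, and if $\psi$ is differentiable at $x$, then any subgradients of $\psi_n$ at $x_n$ converge to $\nabla\psi(x)$ [Ro, Theorem 24.5].

The idea is that a measure preserving optimal map forces a lower bound on the Hessian determinant of the potential. This bound survives $C^{1,1}$ limits, and the potential of $u_0$ violates it.

**Lemma 5.** *Let $v\in C^{1,1}(\mathbb R^N;\mathbb R^N)$ and $c(x,y)=v(x)\cdot y+v(y)\cdot x$. Let $S:\Omega\to\Omega$ preserve measure, and let $f$ be semiconvex on a ball $U\subset\Omega$. Suppose that, for a.e. $x\in U$, the function $f-c(\cdot,Sx)$ has a minimum at $x$. Then, for a.e. $x\in U$,*
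$$P:=D^2f(x)-D^2_{xx}c(x,Sx)\ge0,\qquad\det P\ge\big|\det\big(Dv(x)^T+Dv(Sx)\big)\big| .$$

*Proof.* The first order condition is
$$\nabla f(x)=Dv(x)^TSx+v(Sx)\quad\text{a.e. in }U. \tag{10}$$
Fix a point $x$ at which the minimum property, (10) and the expansions in (F1) hold, $Dv$ is differentiable, and $S$ is approximately continuous. Almost every point qualifies. The second order condition gives $P\ge0$.

Put $K=Dv(x)^T+Dv(Sx)$. We may assume that $K$ is invertible. There is a set $Y$ of density one at $x$, on which (10) holds and along which $Sx'\to Sx$ as $x'\to x$. Expanding (10) along $Y$ gives
$$P(x'-x)=K(Sx'-Sx)+o\big(|x'-x|+|Sx'-Sx|\big).$$
Hence $Sx'=Sx+K^{-1}P(x'-x)+o(|x'-x|)$ along $Y$.

Let $B_1$ be the closed unit ball and let $\varepsilon>0$. For small $r$, the map $S$ sends $Y\cap(x+rB_1)$ into $Sx+r(K^{-1}PB_1+\varepsilon B_1)$. Since $S$ preserves measure,
$$|Y\cap(x+rB_1)|\le r^N|K^{-1}PB_1+\varepsilon B_1| .$$
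Divide by $r^N$, let $r\to0$, and then let $\varepsilon\to0$. We obtain $|\det(K^{-1}P)|\ge1$. ∎

**Step 1: an optimal plan for $u_0$.** Let $\nu=(u_0)_\#dx|_\Omega$, which has compact support. By Brenier's theorem there is a convex $\varphi:\mathbb R^N\to\mathbb R$ with $(\nabla\varphi)_\#dx|_\Omega=\nu$. Since $\nu(\{0\})>0$, the closed convex set $C$ of minimizers of $\varphi$ is nonempty. Put
$$\Omega_1=\Omega\setminus C,\qquad\Omega_2=\{u_0\ne0\}.$$
For a.e. $x$, we have $\nabla\varphi(x)=0$ if and only if $x\in C$. Hence $|\Omega_1|=|\Omega_2|<|B|$.

We claim that $B\subset C$. Otherwise, some half-space whose boundary passes through a point of $B$ is disjoint from $C$. This half-space contains a translate of $B$ lying in the triple of $B$. That gives $|\Omega_1|\ge|B|$, a contradiction. In particular, $u_0=0$ on the open set $\Omega_1$.

The maps $\nabla\varphi|_{\Omega_1}$ and $u_0|_{\Omega_2}$ push Lebesgue measure to the same measure. Gluing along that measure gives a measure $\gamma$ on $\Omega_1\times\Omega_2$, with Lebesgue marginals, such that $\nabla\varphi(x)=u_0(y)$ holds $\gamma$-a.e.

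Let $\pi_0$ be the sum of $\gamma$, its transpose $\gamma^T$, and the diagonal coupling on $\Omega\setminus(\Omega_1\cup\Omega_2)$. Then $u_0(x)=\nabla\varphi(y)$ holds $\pi_0$-a.e. On $\gamma^T$ this is true by construction, and on the other two parts both sides vanish. By Lemma 1(b), with $H(y,x)=\varphi(y)-\varphi(x)$, the plan $\pi_0$ is optimal.

**Step 2: $u_0$ has at least two sheets.** The range of $u_0$ has interior points. By Sard's theorem it contains a regular value $q\ne0$. The preimages $y_1,\dots,y_k$ of $q$ are finite in number. Since $u_0=0$ on $\partial B$, its degree at $q$ is zero. So $k\ge2$.

Put $J_i=|\det Du_0(y_i)|$. Because $k\ge2$, we can choose $\lambda$ with
$$\Big(\sum_iJ_i^{-1}\Big)^{-1}<\lambda<\min_iJ_i .$$
For a small open ball $O$ centred at $q$, the set $u_0^{-1}(O)$ consists of $k$ disjoint diffeomorphic copies of $O$. As $O$ shrinks, $\nu(O)/|O|\to\sum J_i^{-1}$. Fix $O$ so small that
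$$0\notin\bar O,\qquad|\det Du_0|>\lambda\ \text{ on the compact set }u_0^{-1}(\bar O),\qquad\lambda\,\nu(O)>|O|. \tag{11}$$

**Step 3: convergence of potentials.** Suppose, for a contradiction, that factorable fields $u_n$ converge to $u_0$ in $C^{1,1}(\bar\Omega)$. Extend them so that they converge to $u_0$ in $C^{1,1}(\mathbb R^N)$. Let $c_n$, $\ell_n$ and $S_n$ be the corresponding costs, potentials and involutions. Put
$$f_n(x)=\sup_{y\in\Omega}\{c_n(x,y)-\ell_n(y)\}.$$
These functions are uniformly Lipschitz on $\mathbb R^N$, and $f_n=\ell_n$ a.e. in $\Omega$ by (4). By continuity, $f_n$ is itself a potential. By Lemma 1, for a.e. $x$ the function $f_n-c_n(\cdot,S_nx)$ attains its minimum over $\Omega$ at $x$.

We have $\int_\Omega f_n=V(u_n)\to V(u_0)$. So a subsequence converges uniformly on $\Omega$ to a Lipschitz potential $f$ for $u_0$. Its contact set carries $\gamma$. Hence, for $\gamma$-a.e. $(x,y)$,
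$$\nabla f(x)=Du_0(x)^Ty+u_0(y)=\nabla\varphi(x).$$
So $f-\varphi$ is constant on each ball in $\Omega_1$.

Since $u_0=0$ on $\Omega_1$, there are $\varepsilon_n\to0$ such that $\nabla_xc_n(\cdot,y)$ is $\varepsilon_n$-Lipschitz on $\Omega_1$ for all $y\in\Omega$. Therefore
$$\psi_n=f_n+\tfrac12\varepsilon_n|x|^2$$
is convex on each ball in $\Omega_1$, and converges there to $\varphi$ plus a constant.

**Step 4: the determinant bound.** Let $W$ be the set of $x\in\Omega$ at which $\varphi$ is differentiable and $\nabla\varphi(x)\in O$. Then $W\subset\Omega_1$ and $|W|=\nu(O)$.

Fix $x_0\in W$. By (F3), there is a ball $U\subset\Omega_1$ around $x_0$ such that, for all large $n$, the gradients of $\psi_n$ on $U$ lie in a fixed compact subset of $O$. On $U$ we have $Du_n\to0$ uniformly. So (10) gives
$$u_0(S_nx)=\nabla\psi_n(x)+o(1),$$
uniformly for a.e. $x\in U$. Thus, for large $n$, $S_nx\in u_0^{-1}(O)$ for a.e. $x\in U$. By (11), for large $n$,
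$$\big|\det\big(Du_n(x)^T+Du_n(S_nx)\big)\big|\ge\lambda\quad\text{a.e. in }U.$$

Apply Lemma 5 to $u_n$, $f_n$ and $S_n$, and call the resulting matrix $P_n$. By the choice of $\varepsilon_n$, we have $D^2\psi_n\ge P_n\ge0$. So $\det D^2\psi_n\ge\lambda$ a.e. in $U$.

For a positive semidefinite matrix $X$, the inequality $\det X\ge\lambda$ is equivalent to
$$\operatorname{tr}(QX)\ge N(\lambda\det Q)^{1/N}\quad\text{for all rational positive definite symmetric }Q.$$
By (F1), each of these linear inequalities holds for the Hessian of $\psi_n$ in the sense of distributions on $U$. Each passes to the limit $\varphi$. Taking absolutely continuous parts gives $\det D^2\varphi\ge\lambda$ a.e. in $U$.

Countably many such balls cover $W$. By (F2),
$$\lambda\,\nu(O)=\lambda|W|\le\int_W\det D^2\varphi\le|O| .$$
This contradicts (11), and proves the main assertion of Theorem C.

**Step 5: the consequences.** Item (1) is immediate.

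For item (2), approximate $u_0$ by a polynomial field, in $C^2$ on a large ball. A close enough approximation is not factorable, and its Jacobian determinant is a nonzero polynomial. It is thus a local diffeomorphism off a closed null set, and so is non-degenerate.

For item (3), let $J$ be an invertible skew-symmetric matrix. For small $t>0$, the map $x\mapsto Jx+tu_0(x)$ is a diffeomorphism of $\mathbb R^N$. Its cost $c$ is $t$ times that of $u_0$, so the two fields have the same optimal plans. By Theorem A(1), it is not factorable. ∎

## 6. Transformations of order $m$

Let $m\ge2$. An *$m$-plan* is a measure on $\Omega^m$ that has Lebesgue marginals and is invariant under the cyclic shift. It is *optimal* if it maximizes $\int u(x_1)\cdot x_2\,d\pi$. It is *deterministic* if it equals $(I,S,\dots,S^{m-1})_\#dx$, with $S$ measure preserving and $S^m=I$ a.e.

The main theorem of [GM2], applied to $(u,0,\dots,0)$, asserts that every bounded $u$ has a deterministic optimal $m$-plan. This too holds generically and fails in general.

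**Theorem D.**

1. *If $u\in\mathcal R$ is bounded, then for every $m\ge2$ the optimal $m$-plan is unique and deterministic. This applies to a generic field in $L^\infty$, in $C^{0,1}$, and in $C^s$ for $0\le s<2$.*
2. *If $u_0$ is as in Theorem C and $m|B|\le|\Omega|$, then no optimal $m$-plan for $u_0$ is deterministic.*

*Proof.* (1) Read indices modulo $m$. Apply multi-marginal duality with attainment [Ke] to the continuous cost $\sum_ip_i\cdot x_{i+1}$, with all marginals equal to the compactly supported measure $z_\#dx$. Average the primal and dual solutions over the shift. This gives an optimal $m$-plan and a bounded function $\ell$ such that
$$\sum_i\ell(x_i)\ge\sum_iu(x_i)\cdot x_{i+1},$$
with equality almost everywhere for every optimal $m$-plan.

The function
$$F(x,p)=\sup_{x_2,\dots,x_m\in\Omega}\Big\{p\cdot x_2+\sum_{i=2}^{m-1}u(x_i)\cdot x_{i+1}+u(x_m)\cdot x-\sum_{i=2}^m\ell(x_i)\Big\}$$
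is finite and convex. At a point of equality we have $x_2\in\partial_pF(x_1,u(x_1))$. Since $u\in\mathcal R$, every optimal $m$-plan satisfies $x_2=Sx_1$ a.e., where $Sx=\nabla_pF(x,u(x))$. Shift invariance gives $x_{i+1}=Sx_i$ for all $i$, and hence $S^m=I$.

(2) Keep the notation of Section 5. Choose disjoint sets $\Omega_3,\dots,\Omega_m\subset\Omega\setminus(\Omega_1\cup\Omega_2)$, each of measure $|\Omega_1|$. On $\Omega_2\times\Omega_1\times\Omega_3\times\dots\times\Omega_m$, take the product of $\gamma^T$ with the normalized Lebesgue measures of the remaining factors. Add its $m-1$ nontrivial shifts and the diagonal coupling on the rest of $\Omega$.

The result is an $m$-plan for which $u_0(x_1)=\nabla\varphi(x_2)$ a.e. It therefore gives equality in
$$u_0(x_1)\cdot x_2\le\varphi^*(u_0(x_1))+\varphi(x_2).$$
The integral of the right side is the same for all $m$-plans, so every optimal $m$-plan gives equality too. A deterministic one would satisfy $Sx\in\partial\varphi^*(u_0(x))$ a.e.

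The set $\partial\varphi^*(p)$ has at most one element for a.e. $p$. So $S$ would take the same value at all $k\ge2$ preimages of a.e. $p\in O$. This contradicts $S^m=I$ a.e. ∎
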